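\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathbf i}\newcommand{\CN}{\mathcal C_N^\gamma}
\newcommand{\sL}{\mathsf L}\newcommand{\sR}{\mathsf R}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The skin effect in three dimensions]{The non-Hermitian skin effect in three dimensions: exact eigenvectors and their localisation length}
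\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the skin effect for the exact eigenvectors of the full gauge capacitance matrix of a chain of $N$ subwavelength resonators in three dimensions. The resonators may have any smooth mirror-symmetric shape and any spacing, and the imaginary gauge potential may take any non-zero value. All but $o(N)$ eigenvectors are asymptotically Bloch waves whose quasiperiodicities have imaginary part $(\log N+\log\log N+O(1))/N$. They therefore condense at one edge, in a layer of about $N/\log N$ resonators. In contrast with the one-dimensional case, the decay rate is not bounded away from zero, most eigenvalues are not real, and the limiting eigenvalue distribution is given by the standard Brillouin zone.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In a non-reciprocal chain, the bulk eigenmodes can accumulate at one end. For subwavelength resonators with an imaginary gauge potential, this skin effect was established by Ammari, Barandun, Cao, Davies and Hiltunen \cite{source}. They reduced the one-dimensional problem to a \emph{gauge capacitance matrix}. For identical, equally spaced resonators, they found its eigenvalues and proved that its non-constant eigenvectors decay exponentially \cite[Theorem 3.1]{source}. They also described the limiting spectrum by a generalised Brillouin zone, and singled out higher dimensions as an important extension.

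The one-dimensional theory has since been extended to arbitrary unit cells \cite{ktoeplitz,gbz}, to disordered chains \cite{disorder} and beyond the subwavelength regime \cite{fabry}. These works rely on nearest-neighbour coupling or on propagation matrices. Neither is available in three dimensions, where the gauge capacitance matrix $\CN$ is dense, has slowly decaying entries and is not Toeplitz. It was derived in \cite{threeD}, where exponential decay is proved for \emph{pseudo}-eigenvectors of its banded approximations. In \cite{dense}, pseudo-eigenvectors are constructed for dense Toeplitz matrices, and the decay rate of an $m$-banded truncation is found to be $O(\log m/m)$. Since $\CN$ is not normal, pseudo-eigenvectors need not be close to eigenvectors. To our knowledge, condensation of the eigenvectors themselves has not been proved, and the limiting spectrum has not been identified.

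In this paper, we settle both questions and so extend the main theorem of \cite{source} to three dimensions, without truncating the interactions or assuming the chain to be dilute. Let $\alpha\mapsto\lambda^\alpha$ be the band function of the infinite chain. We show in Theorem~\ref{thm:main} that all but $o(N)$ eigenvalues of $\CN$ are of the form $\lambda^{\alpha_k}$, where
\[
\alpha_k=\frac{2\pi k}{N}+\frac{\ii}{N}\Big(\log N+\log\log N-\log\Xi\Big(\frac{2\pi k}N\Big)+o(1)\Big)
\]
and $\Xi$ is independent of $N$. The eigenvectors are asymptotic to $(e^{\ii\alpha_kj})_j$ and obey a pointwise exponential bound along the whole chain. Thus condensation persists, but its length scale is $N/\log N$. The size-independent decay of \cite{source} is false in three dimensions (Corollary~\ref{cor:main}).

The scale $\log N/N$ has precedents. Widom \cite{widom} showed that a singularity of the symbol can force the eigenvalues of a Toeplitz matrix onto the symbol curve. Dai, Geary and Kadanoff \cite{dgk} found quasiperiodicities with imaginary part of this order for Fisher--Hartwig symbols; see \cite{bbgm} for rigorous results on Hessenberg matrices. From \cite{widom,bbgm} we borrow the idea of dividing out the zero of the symbol and reading the eigenvalue condition from one Fourier coefficient. The length $N/\log N$ also occurs for randomly perturbed Toeplitz matrices \cite{bvz}, and size-dependent localisation has been observed in long-range lattice models \cite{wjy}. These results do not apply to $\CN$. Besides its non-Toeplitz structure, we have to deal with a band function that is not explicit, a singularity of logarithmic type, and the possibility that the edges cancel the contribution of that singularity.

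Section~\ref{sec:prelim} sets up the problem and rewrites it as a matrix pencil which is Toeplitz up to corner terms. In Section~\ref{sec:periodic}, we prove that the band is always a Jordan curve. Section~\ref{sec:half} constructs the modes of a semi-infinite chain and rules out the cancellation just mentioned. The skin effect is proved in Section~\ref{sec:skin}. Appendix~\ref{sec:toeplitz} collects the function theory that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{The gauge capacitance matrix}
Let $D\subset\R^3$ be a bounded connected domain with smooth boundary and connected exterior, symmetric under $x_1\mapsto-x_1$. We scale the period to $1$, assume $\overline D\subset\{|x_1|<1/2\}$, and put $D_j=D+je_1$. Non-touching spheres of any radius are an example. For $\mathcal D=\bigcup_{j=0}^{N-1}D_j$, the resonance problem is
\[
\begin{cases}
\Delta u+\omega^2u=0&\text{in }\R^3\setminus\overline{\mathcal D},\\
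\Delta u+\gamma\partial_1u+\omega^2u=0&\text{in }\mathcal D,\\
u|_+=u|_-,\quad\delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial\mathcal D,
\end{cases}
\]
with $u$ outgoing. We take $\gamma>0$. A reflection gives the case $\gamma<0$, with the edges exchanged.

\begin{definition}[Gauge capacitance matrix]
Let $V_j$ be harmonic outside $\overline{\mathcal D}$, equal to $\delta_{ij}$ on $D_i$ and zero at infinity. With $w(x)=e^{\gamma x_1}/\int_De^{\gamma y_1}\,dy$, we set
\[
(\CN)_{ij}=-\int_{\partial D_i}w(x-ie_1)\,\partial_\nu V_j|_+\,d\sigma,\qquad0\le i,j\le N-1.
\]
\end{definition}

This is the matrix of \cite{threeD} without its factor $\delta$. By \cite[Section 4]{threeD}, as $\delta\to0$ the subwavelength eigenfrequencies are $\sqrt{\delta\lambda}+O(\delta)$, where $\lambda$ runs over its eigenvalues, and its eigenvectors give the leading-order values of the eigenmodes on the resonators. Like \cite[Theorem 3.1]{source}, our results concern the matrix.

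We identify a sequence $(q_n)$ with the function $q(t)=\sum q_nt^n$, where $t=e^{\ii\vartheta}$ lies on the unit circle $\T$. Convolutions are identified with their symbols. We write $y\cdot q=\sum y_nq_n$, $\|\cdot\|_p$ for the $\ell^p$ norm, $P_I$ for restriction to $I\subset\Z$, $P_+=P_{[0,\infty)}$ and $P_-=1-P_+$. We put
\[
\br n=|n|+2,\qquad\rho_n=\br n^{-2},\qquad\tau_n=\br n^{-1}\log^{-3/2}\br n,\qquad\Lambda(t)=\Big(\log\frac6{1-t}\Big)^{1/2}.
\]
The function $\Lambda$ is outer, and $|\Lambda|\ge1$ is even in $\vartheta$. Let $\|q\|_\E=\|\Lambda q\|_{L^2(\T)}$ and $\E_+=\Lambda^{-1}H^2$. Polynomials are dense in $\E_+$, and we realise $\E_+^*$ as a space of sequences through $y\cdot q$. For $s>1$, $\A_s$ is the space of functions with finite norm $\sup_n|a_n|\br n\log^s\br n$. Implied constants may depend on $D$, $\gamma$ and compact sets of spectral parameters, but never on $N$.

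\subsection{Reduction to a Toeplitz pencil with corner terms}
Let $\mathcal H=H^{-1/2}(\partial D)$, and define its inner product and operators $S_n$ by $S_0=1$ and
\[
(S_n\psi,\psi')=\iint\frac{\psi(y)\overline{\psi'(x)}}{4\pi|x+ne_1-y|}\,d\sigma(x)\,d\sigma(y),\qquad n\in\Z.
\]
If $u$ is the potential of finitely many densities $\psi_j$ placed on $\partial D_j$, then $\sum(S_{i-j}\psi_j,\psi_i)=\int|\nabla u|^2$. Testing $-\Delta u$ with functions supported in one slab gives $\|\psi_j\|\lesssim\|\nabla u\|_{L^2(|x_1-j|<1/2)}$. Hence
\begin{equation}\label{eq:coercive}
\sum_{i,j}(S_{i-j}\psi_j,\psi_i)\gtrsim\sum_j\|\psi_j\|^2.
\end{equation}

Let $\phi$ be the equilibrium density of $D$ with total charge $1$. Let $\Pi$ be the orthogonal projection onto $\mathcal H_0=\phi^\perp$, the space of densities of charge zero. By Taylor expansion of the kernel, for $n\ne0$,
\[
\sigma_n:=(S_n\phi,\phi)=\frac1{4\pi|n|}+O(n^{-2}),\quad\beta_n:=\Pi S_n\phi=O(n^{-2}),\quad E_n:=\Pi S_n\Pi=O(|n|^{-3}).
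\]
We use the same definitions for $n=0$. For a finite or infinite interval $I\subset\Z$, let $R_I$ be the inverse of $P_IEP_I$ on $\ell^2(I;\mathcal H_0)$, extended by zero. These operators are uniformly bounded by \eqref{eq:coercive}. The next lemma uses a commutator argument going back to Jaffard \cite{jaffard}.

\begin{lemma}\label{lem:decay}
Uniformly in $I$, we have $\|(R_I)_{ij}\|\lesssim\rho_{i-j}$.
\end{lemma}
\begin{proof}
By convergence of Galerkin approximations, we may take $I$ finite. Let $u=R_I(\delta_jv)$ with $\|v\|=1$, and let $(Xu)_i=(i-j)u_i$. Then $P_IEX^ku=-P_I[X^k,E]u$ for $k=1,2$, where
\[
[X,E]u=(nE_n)*u,\qquad[X^2,E]u=(n^2E_n)*u+2(nE_n)*Xu.
\]
Since $(nE_n)\in\ell^1$, we get $\|Xu\|_2\lesssim1$, and so $\|u\|_1\lesssim1$. Since $(n^2E_n)\in\ell^2$, we then get $\|X^2u\|_2\lesssim1$.
\end{proof}

Write $\mathsf w\psi=\int_{\partial D}w\psi$, and define the real matrices $G_I,W_I$ and the pencil $M_I$ by
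\[
G_I=P_I(\sigma-\beta^*R_I\beta)P_I,\qquad W_I=P_I(\mathsf w\phi-\mathsf wR_I\beta)P_I,\qquad M_I(\lambda)=W_I-\lambda G_I.
\]
Given charges $(q_j)_{j\in I}$, consider the densities
\begin{equation}\label{eq:densities}
\psi_j=q_j\phi-(R_I\beta q)_j.
\end{equation}
They satisfy $\Pi(S\psi)_i=0$ for $i\in I$, so their potential is constant on $D_i$. The constant is $(G_Iq)_i$, and $\mathsf w\psi_i=(W_Iq)_i$.

\begin{proposition}\label{prop:pencil}
Let $I=[0,N-1]$, $I_+=[0,\infty)$ and $I_-=(-\infty,N-1]$.
\begin{enumerate}[(i)]
\item $G_\Z$ and $W_\Z$ have symbols $g$ and $h$ that are holomorphic near $\T\setminus\{1\}$. The Fourier coefficients of $h$ and of $g-\frac1{2\pi}\Re\Lambda^2$ are $O(\rho_n)$, and $g\asymp|\Lambda|^2$.
\item $G_J\ge P_JG_\Z P_J$ for every interval $J$, and $\CN=W_IG_I^{-1}$.
\item For intervals $J\subset J'$ and $i,j\in J$, we have $|(M_{J'}-M_J)_{ij}|\lesssim\sum_{k\in J'\setminus J}\rho_{i-k}\rho_{k-j}$.
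\item $\sum_{i,j\in I}|(M_I-M_{I_+}-M_{I_-}+M_\Z)_{ij}|\lesssim N^{-2}\log^2N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $r=(r_1,r')$ with $|r_1|<1$, the Laplace transform of the Bessel function $J_0$ gives
\[
\sum_{n\ge1}\frac{t^n}{|r+ne_1|}=\int_0^\infty\frac{te^{-s}}{1-te^{-s}}\,e^{-sr_1}J_0(s|r'|)\,ds.
\]
Thus $S(t)$ is holomorphic near $\T\setminus\{1\}$, and $S(t)\gtrsim1$ on $\T\setminus\{1\}$ by \eqref{eq:coercive}. So $E(t)^{-1}$ is holomorphic there too, and the Schur complement satisfies $g\gtrsim1$. The rest of (i) follows from Lemma~\ref{lem:decay} and $\rho*\rho\lesssim\rho$. The variational characterisation of the inverse gives $R_J\le R_\Z$. Together with \eqref{eq:densities}, this proves (ii).

Item (iii) follows from Lemma~\ref{lem:decay} and the identity
\begin{equation}\label{eq:resolvent}
R_{J'}-R_J=R_{J'}P_{J'\setminus J}(1-ER_J).
\end{equation}
With $P=P_{[N,\infty)}$, subtracting two instances of it gives
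\[
R_\Z-R_{I_-}-R_{I_+}+R_I=(R_\Z-R_{I_+})P(1-ER_{I_-})-R_{I_+}PE(R_{I_-}-R_I).
\]
We apply \eqref{eq:resolvent} again to the two differences on the right. The sum in (iv) is then at most a constant times $\sum_{k,l\ge1}k^{-1}l^{-1}(N+k+l)^{-2}\lesssim N^{-2}\log^2N$.
\end{proof}

From now on, $I$ and $I_\pm$ are these three intervals, and $j'=N-1-j$. The corner terms are controlled by the symmetric kernel $\kappa_{ij}=\sum_{k<0}\rho_{i-k}\rho_{k-j}$, $i,j\ge0$. It satisfies
\begin{equation}\label{eq:kappa}
\kappa_{ij}\lesssim\frac1{\br{\min(i,j)}\br{\max(i,j)}^2},\qquad\sum_j\kappa_{ij}\br j^{1/2}\lesssim\br i^{-3/2},\qquad\sum_j\kappa_{ij}\lesssim\frac{\log\br i}{\br i^2}.
\end{equation}

\section{Infinite periodic case}\label{sec:periodic}

\subsection{Standard Brillouin zone}
The \emph{band function} is $\lambda^\alpha=(h/g)(e^{-\ii\alpha})$, with $\lambda^0=0$. It is continuous and $2\pi$-periodic, it is holomorphic near $(0,2\pi)$, and $\lambda^{-\alpha}=\overline{\lambda^\alpha}$ for real $\alpha$.

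For $0<\alpha<2\pi$, let $\psi^\alpha$ be the value of $(\phi-E^{-1}\beta)/g$ at $t=e^{-\ii\alpha}$. The densities $e^{\ii\alpha j}\psi^\alpha$ generate the $\alpha$-quasiperiodic potential $V^\alpha$ which equals $1$ on $D$. By Fourier expansion in $x_1$, both $V^\alpha$ and $\partial_\alpha V^\alpha$ decay exponentially in $(x_2,x_3)$. We have
\[
\psi^\alpha=-\partial_\nu V^\alpha|_+,\qquad\int_{\partial D}\psi^\alpha=\frac1{g(e^{-\ii\alpha})},\qquad\lambda^\alpha=\int_{\partial D}w\psi^\alpha.
\]
So $\lambda^\alpha$ is the usual quasiperiodic gauge capacitance.

\begin{proposition}[Shape of the band]\label{prop:band}
On $(0,\pi)$, we have $\partial_\alpha\Re\lambda^\alpha>0$, and $-\cot(\alpha/2)\Im\lambda^\alpha$ is positive and non-increasing. Moreover, $\Re h\ge\min_{\partial D}w>0$ on $\T$.
\end{proposition}
\begin{proof}
Let $Y=\{0<x_1<1/2\}\setminus\overline D$ and $\Sigma=\{x_1=1/2\}$. Put $s=\tan^2(\alpha/2)$, $U_1=\Re V^\alpha$ and $U_2=\cot(\alpha/2)\Im V^\alpha$. By symmetry and uniqueness, $U_1$ is even and $U_2$ is odd in $x_1$. By quasiperiodicity, $e^{-\ii\alpha/2}V^\alpha$ then has even real part and odd imaginary part about $\Sigma$. Hence
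\[
U_1=U_2,\qquad\partial_1U_1+s\,\partial_1U_2=0\qquad\text{on }\Sigma,
\]
while $U_1=1$ and $U_2=0$ on $\partial D$. It follows that
\begin{equation}\label{eq:weak}
\int_Y\nabla U_1\cdot\nabla v_1+s\nabla U_2\cdot\nabla v_2=0
\end{equation}
for all $v_1,v_2\in H^1(Y)$ that vanish on $\partial D$, agree on $\Sigma$, and satisfy $v_2=0$ on $\{x_1=0\}$.

Testing with $(U_k-1)_+$ and with $(U_k)_-$ gives $0\le U_k\le1$. The harmonic function $U_1-U_2$ is therefore non-negative on $\partial Y$. It equals $1$ on $\partial D$ and vanishes on $\Sigma$. Since $Y$ is connected, Hopf's lemma gives $-(1+s)\partial_1U_2=\partial_1(U_1-U_2)<0$ on $\Sigma$. In particular $U_2\not\equiv0$, so $U_2>0$ in $Y$.

Let a dot denote $\partial_s$. Differentiating \eqref{eq:weak}, we find
\[
\int_Y\nabla\dot U_1\cdot\nabla v_1+s\nabla\dot U_2\cdot\nabla v_2=-\int_\Sigma(\partial_1U_2)\,v_2.
\]
The choice $v_k=(\dot U_k)_+$ gives $\dot U_k\le0$. If $\dot U_1\equiv0$, then $\dot U_2$ has zero boundary values and vanishes too, contradicting this identity. So $\dot U_1<0$ in $Y$.

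On $\partial D\cap\{x_1>0\}$, we therefore have $\partial_\nu U_1\le0$, $\partial_\nu\dot U_1<0$, $\partial_\nu U_2>0$ and $\partial_\nu\dot U_2\le0$. On this set the functions $w_\pm(x)=w(x)\pm w(-x_1,x_2,x_3)$ are positive, and integrating over it gives
\[
\Re\lambda^\alpha=-\int w_+\partial_\nu U_1,\qquad-\cot(\alpha/2)\Im\lambda^\alpha=\int w_-\partial_\nu U_2.
\]
This proves the claims on $\lambda^\alpha$. Finally, $\Re\psi^\alpha\ge0$ and $g\int\psi^\alpha=1$ give $\Re h=g\int w\Re\psi^\alpha\ge\min w$. This extends to $\T$ by conjugation and continuity.
\end{proof}

Consequently, the band is a positively oriented Jordan curve. We denote its interior by $\Omega$ and note that $(0,\lambda^\pi)\subset\Omega$.

\subsection{Complex quasiperiodicities}
Write $\mu(e^{\ii\alpha})=\lambda^\alpha$ and fix $\zeta\in\T\setminus\{\pm1\}$. By Proposition~\ref{prop:band}, $\mu$ is conformal near $\zeta$. There it sends $|z|<1$ into $\Omega$ and $|z|>1$ outside $\overline\Omega$. We consider two kinds of pairs $(\lambda,z)$:
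\begin{equation}\label{eq:pairs}
\text{(a) $z$ is close to $\zeta$ and $\lambda=\mu(z)$;}\qquad\text{(b) $z=0$ and $\lambda\in\Omega$.}
\end{equation}
In both cases, we define $b$ and $c$ by writing the symbol of $M_\Z(\lambda)$ as
\[
F=h-\lambda g=t^{-1}(1-zt)\,b,\qquad b=|\Lambda|^2c.
\]
In case (a), we also write $b_z$ and $c_z$. We let $\eta$ denote a smooth cut-off on $\T$, equal to $1$ near $1/\zeta$ and supported in a small arc.

\begin{lemma}\label{lem:symbol}
The function $c$ belongs to $\A_2$, depends holomorphically on the parameter, has no zeros and has winding number $0$. We have $c(1)=-\lambda/(2\pi(1-z))$. In case (a), $b_z$ is holomorphic and non-zero in a fixed disc around $1/\zeta$, and its Fourier coefficients are $O(1/\br n)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:pencil}(i) and Lemma~\ref{lem:Lambda}, $F/|\Lambda|^2$ lies in $\A_2$ and equals $-\lambda/2\pi$ at $t=1$. Also $F_n=O(1/\br n)$. For $\lambda\in\Omega$, the function $F/|\Lambda|^2=(g/|\Lambda|^2)(\mu(1/t)-\lambda)$ has winding number $-1$. This settles (b).

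In case (a), $F$ is holomorphic near $1/\zeta$ with a simple zero at $1/z$, and for $z=\zeta$ it has no other zero on $\T$. Thus $\eta b_z$ is smooth, and $(1-\eta)b_z$ is $F$ times a smooth function. This gives the regularity and the absence of zeros. The winding number can be computed for $|z|<1$, where $\mu(z)\in\Omega$.
\end{proof}

By Lemma~\ref{lem:algebra}, we have a Wiener--Hopf factorisation $c=c_-c_+$, with $c_\pm$ and $1/c_\pm$ locally uniformly bounded in $\A_2$.

\section{Semi-infinite case}\label{sec:half}

The two edges give two pencils indexed by $i,j\ge0$, both independent of $N$:
\[
M^\sL=M_{I_+},\qquad M^\sR_{ij}=(M_{I_-})_{j'i'}.
\]
In this section, $M=W-\lambda G$ is either of them. With $T(F)q=P_+(Fq)$, Proposition~\ref{prop:pencil} gives
\[
M=T(F)+K,\qquad|K_{ij}|\lesssim\kappa_{ij},
\]
and shows that $G:\E_+\to\E_+^*$ is bounded and coercive.

\subsection{Regularity and non-cancellation}
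For a function $p$, we write $Q(p)=(\Lambda p)(1)$. This number measures the strength of the slowly decaying tail of $p$.

\begin{lemma}\label{lem:regular}
Let $(\lambda,z)$ be as in \eqref{eq:pairs}, with $|z|\le1$. Suppose that $p\in\E_+$, $\|p\|_\E\lesssim1$ and $T(t^{-1}b)p=Ks$, where $|s_j|\lesssim\br j^{1/2}$.
\begin{enumerate}[(i)]
\item $\Lambda p$ is bounded in $\A_2$, and $p$ is bounded in $\A_{3/2}\subset\ell^1$.
\item In case (a), if also $|s_j|\lesssim1$, then $p$ extends holomorphically and boundedly to a fixed disc around $1/\zeta$, and
\[
\Big(\frac p{1-zt}\Big)_j=p(1/z)\,z^j+O(\tau_j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:kappa}, $(Ks)_i=O(\br i^{-3/2})$. The function $v_0=bp-tKs$ has no positive Fourier modes. The same is then true of
\[
\frac{v_0}{\overline\Lambda c_-}=c_+\Lambda p-\frac{tKs}{\overline\Lambda c_-},
\]
because $1/(\overline\Lambda c_-)$ has summable coefficients and no positive modes. Hence $(c_+\Lambda p)_n=O(n^{-3/2})$ for $n\ge1$. The coefficient $n=0$ is $O(\|p\|_\E)$. This proves (i), as $1/\Lambda\in\A_{3/2}$.

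(ii) For $M^\sL$, identity \eqref{eq:resolvent} gives $Ks=P_+(uv)$, where
\[
u=(\mathsf w-\lambda\beta^*)E^{-1},\qquad v=P_-(1-ER_{I_+})\beta s.
\]
Here $u$ is bounded on $\T$ and holomorphic near $\T\setminus\{1\}$, while $v$ has only negative modes and $\|v_k\|\lesssim1/|k|$. For $M^\sR$, we obtain a representation with the same properties by applying \eqref{eq:resolvent} to $\beta^*(R_\Z-R_{I_-})(\mathsf w^*-\lambda\beta)$ and reflecting. Thus
\[
p=b^{-1}\big(tuv-tP_-(uv)+v_0\big),
\]
and $v_0\in L^2$ by (i). Lemma~\ref{lem:glue} gives the extension. The function $(p-p(1/z))/(1-zt)$ is then uniformly smooth near $1/\zeta$. Using $\eta$ and (i), we see that it is bounded in $\A_{3/2}$.
\end{proof}

\begin{lemma}\label{lem:W}
$W$ is invertible on $\ell^2$, and $(W^*)^{-1}$ is bounded on $\E_+$.
\end{lemma}
\begin{proof}
Write $W=T(h)+K_0$. Since $\Re h>0$, $T(h)$ is invertible on $\ell^2$ and, by Lemma~\ref{lem:algebra}, on $\ell^1$. The operator $K_0$ is compact and maps $\ell^2$ to $\ell^1$. The same holds for the transposes. So $W$ has index zero, and it suffices to exclude real null vectors $q\in\ell^1$ of $W_{I_\pm}$.

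For such a $q$, the densities \eqref{eq:densities} are summable. They generate a potential $u$ of finite energy, equal to constants $a_i\to0$ on the resonators. If all $a_i$ vanish, then $\int|\nabla u|^2=\sum a_iq_i=0$ and $q=0$. Otherwise, we may assume that $a_k=\max a_i>0$. Testing with $(u-a_k)_+$ gives $u\le a_k$. Hopf's lemma then gives $\psi_k>0$, contradicting $\mathsf w\psi_k=0$.

If $W^*y=q$, then $\overline hy=q-K_0^*y+P_-(\overline hy)$. The last two terms have coefficients $O(\br n^{-3/2}\|y\|_2)$. Hence $\|y\|_\E\lesssim\|q\|_\E+\|y\|_2\lesssim\|q\|_\E$.
\end{proof}

\begin{proposition}[Non-cancellation]\label{prop:Q}
Let $\lambda>0$ be sufficiently small. If $q\in\E_+$, $M(\lambda)q=0$ and $Q(q)=0$, then $q=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:regular}(i) in case (b), $\Lambda q\in\A_2$. As it vanishes at $t=1$, it is $O(1/\log(1/|\vartheta|))$ there. Put
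\[
y=\frac{1+t}{1-t}\,q=\ii\cot(\vartheta/2)\,q,\qquad y_i=q_i+2\sum_{j<i}q_j.
\]
Then $y$ and $Fq\,\overline y$ are integrable on $\T$, and $Kq\in\ell^1$. The function $v=Fq+Kq\in L^2$ has only negative modes. So $\overline vy$ is an integrable function of Smirnov class that vanishes at the origin, and its mean is zero. Therefore
\[
\Big|\int_{-\pi}^\pi\cot(\vartheta/2)F|q|^2\,d\vartheta\Big|\lesssim\sum_{i,j}\kappa_{ij}|y_i||q_j|\lesssim\sum_{i,j}\frac1{i+j+1}\frac{|y_i|}{\br i}|q_j|\lesssim\|q\|_2^2,
\]
by Hilbert's and Hardy's inequalities. These constants are uniform for $0<\lambda<1$.

By Proposition~\ref{prop:band}, $\cot(\vartheta/2)\Im F=-g\cot(\vartheta/2)\Im\lambda^\vartheta$ is non-negative, and is $\gtrsim g$ for $|\vartheta|\le\pi/2$. Hence $\|q\|_\E\lesssim\|q\|_2$. With $y'=(W^*)^{-1}q$, Lemma~\ref{lem:W} now gives
\[
\|q\|_2^2=(Wq,y')=\lambda(Gq,y')\lesssim\lambda\|q\|_\E^2\lesssim\lambda\|q\|_2^2.
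\]
For small $\lambda$, this forces $q=0$.
\end{proof}

\subsection{Modes near the band}
In case (a), we define operators $\E_+\to\E_+^*$ by
\begin{align*}
\mathcal M(z)p&=T(t^{-1}b_z)p+K\frac p{1-zt},&&|z|\le1,\\
\mathcal N(z)p&=-zT\big(b_z(1/t)\big)p+K^\top\frac p{1-t/z},&&|z|\ge1,
\end{align*}
where the quotients are expanded as power series. They represent $Mq$ with $p=(1-zt)q$, and $M^\top q$ with $p=(1-t/z)q$.

The $j$-th columns of $K$ and $K^\top$ have $\ell^2$ norm $O(\br j^{-2})$, and the $j$-th coefficient of either quotient is at most $\br j^{1/2}\|p\|_2$. So the second terms are uniformly convergent series of rank-one operators. Both families are thus norm continuous, and holomorphic for $|z|\neq1$. By Lemmas~\ref{lem:symbol} and~\ref{lem:classical}(i), $\mathcal M(z)$ has index $1$ and $\mathcal N(z)$ has index $0$.

\begin{proposition}\label{prop:modes}
There is an open set $\mathcal U\subset(0,2\pi)\setminus\{\pi\}$ of full measure such that the following holds for $\zeta\in e^{\ii\mathcal U}$ and both pencils. The operator $\mathcal N(\zeta)$ is invertible. For $|z|\le1$ near $\zeta$, $\mathcal M(z)$ is surjective, and its kernel is spanned by a vector $p_z$ with $p_z(1/z)=1$. Both $p_z$ and $Q(p_z)$ are continuous in $z$, and
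\begin{equation}\label{eq:mode}
Q(p_z)\ne0,\qquad\Big(\frac{p_z}{1-zt}\Big)_j=z^j+O(\tau_j).
\end{equation}
\end{proposition}
\begin{proof}
The family $M(\lambda)^\top:\E_+\to\E_+^*$ has index zero on the connected set $\C\setminus\overline\Omega$. It is invertible for large $|\lambda|$, since $G$ is coercive. By Lemma~\ref{lem:classical}(ii), it is invertible off a discrete set, and so is $\mathcal N(z)$ for $|z|>1$. Near a point of $\T\setminus\{\pm1\}$, a Schur complement reduces the invertibility of $\mathcal N(z)$ to the non-vanishing of a finite determinant. By Lemma~\ref{lem:classical}(iii), $\mathcal N(\zeta)$ is invertible on an open set of full measure. Fix $\zeta$ in this set.

Lemma~\ref{lem:regular} applies to $p\in\ker\mathcal M(z)$ with $s=-p/(1-zt)$. Part (i) shows that $s$ is a bounded sequence, so part (ii) applies as well. Suppose that $p\in\ker\mathcal M(\zeta)$ and $p(1/\zeta)=0$. Then $q=p/(1-\zeta t)\in\ell^1\subset\E_+$ and $Mq=0$. For every polynomial $y$,
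\[
q\cdot\mathcal N(\zeta)\big((1-t/\zeta)y\big)=q\cdot M^\top y=0.
\]
The functions $(1-t/\zeta)y$ are dense in $\E_+$, because $(1-t/\zeta)\Lambda$ is outer. As $\mathcal N(\zeta)$ is onto, $q=0$.

Thus $p\mapsto p(1/\zeta)$ is injective on $\ker\mathcal M(\zeta)$. Since the index is $1$, the kernel is a line and $\mathcal M(\zeta)$ is onto. For nearby $z$ the same holds, with a kernel vector $p_z$ that is continuous in $z$ and holomorphic for $|z|<1$. By Lemma~\ref{lem:regular}(i), the series $Q(p_z)=\sum_n(\Lambda p_z)_n$ converges uniformly, so it has these two properties as well. By Lemma~\ref{lem:regular}(ii) and Vitali's theorem, $p_z(1/z)$ is continuous, which allows the normalisation.

It remains to show that $Q(p_z)\neq0$ almost everywhere on the arc near $\zeta$. Otherwise, it vanishes for all $|z|<1$ near $\zeta$, by Lemma~\ref{lem:classical}(iii). Then, on an open subset of $\Omega$, the kernel of $M(\lambda)$ is a line on which $Q$ vanishes. The family $M(\lambda)$ has index $1$ throughout $\Omega$. By Lemma~\ref{lem:classical}(ii), its kernels form a holomorphic line bundle over $\Omega$ minus a discrete set, which is connected. By Lemma~\ref{lem:regular}(i), $Q$ is holomorphic on local sections, so it vanishes on the whole bundle. This contradicts Proposition~\ref{prop:Q}.
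\end{proof}

We write $p_z^\sL$ and $p_z^\sR$ for the two normalised kernel vectors, and set
\begin{equation}\label{eq:Xi}
\xi(z)=-\frac{\mu(z)\,Q(p_z^\sL)\,Q(p_z^\sR)}{4\pi(1-z)^2\,b_z(1/z)},\qquad\Xi(\theta)=\xi(e^{\ii\theta}).
\end{equation}
The function $\Xi$ is continuous and non-zero on $\mathcal U$. We fix a continuous logarithm of it.

\section{Skin effect}\label{sec:skin}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\mathcal J$ be a compact subset of the full-measure open set $\mathcal U$. For all sufficiently large $N$ and every integer $k$ with $\theta_k=2\pi k/N\in\mathcal J$, the matrix $\CN$ has an eigenpair $(\lambda_k,\mathbf a_k)$ with the following properties. The $\lambda_k$ are distinct, and
\begin{equation}\label{eq:eigenvalues}
\lambda_k=\lambda^{\alpha_k},\qquad\alpha_k=\theta_k+\frac{\ii}N\big(\log N+\log\log N-\log\Xi(\theta_k)+o(1)\big).
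\end{equation}
The eigenvectors satisfy
\begin{gather}
\sum_{j=0}^{N-1}\big|\mathbf a_k^{(j)}-e^{\ii\alpha_kj}\big|^2\le\frac C{\log^3N}\sum_{j=0}^{N-1}\big|e^{\ii\alpha_kj}\big|^2,\label{eq:profile}\\
\big|\mathbf a_k^{(j)}\big|\le C\exp\Big(-\frac{\log N-\log\log N}N\,j\Big)\quad\text{for all }0\le j\le N-1.\label{eq:pointwise}
\end{gather}
The constant $C$ is independent of $N$, $k$ and $j$, and the $o(1)$ is uniform in $k$.
\end{theorem}

We prove it by matching the modes of the two semi-infinite chains through a Lyapunov--Schmidt reduction.

\subsection{Matching the two edges}
Fix a large constant $C_0$. Throughout, $\lambda=\mu(z)$, the argument of $z$ lies in a fixed compact neighbourhood of $\mathcal J$ in $\mathcal U$, and
\begin{equation}\label{eq:window}
C_0^{-1}\le|z|^NN\log N\le C_0.
\end{equation}
Then $1-|z|\sim\log N/N$. By concavity of $n\mapsto\log(\br n\log\br n)$, we have $|z|^{-n}\lesssim\br n\log\br n$ for $0\le n\le N$. Applying this to $2n$ gives
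\begin{equation}\label{eq:growth}
|z|^{-n}\lesssim(\br n\log\br n)^{1/2},\qquad0\le n\le N/2.
\end{equation}

Put $\varepsilon=N^{-1/2}/\log N$ and $\|q\|_z=\|(1-zt)q\|_\E$. For $q,y\in\C^I$, let $B(q,y)=y\cdot M_Iq$. On $\T$ we have $|1-zt/|z||\le2|1-zt|$. Summing the differences $q_j-(z/|z|)q_{j-1}$ from either end, we obtain
\begin{equation}\label{eq:sqrt}
|q_j|\lesssim\min(\br j,\br{j'})^{1/2}\|q\|_z,\qquad q\in\C^I.
\end{equation}
For sequences on $\Z$, we also have $\|q\|_z\le2\|q\|_\E$ and
\begin{equation}\label{eq:bounded}
|y\cdot Fq|\lesssim\|q\|_z\|y\|_\E.
\end{equation}

Let $q^\sL=p_z^\sL/(1-zt)$ and $q^\sR=p_z^\sR/(1-zt)$, and put $y^\sR_i=q^\sR_{i'}$. Then $M_{I_+}q^\sL=0$ and $M_{I_-}^\top y^\sR=0$. We split
\[
q^\sL=q^0+q^1,\qquad y^\sR=y^0+y^1,\qquad\text{where }q^0=P_Iq^\sL,\quad y^0=P_Iy^\sR.
\]

\begin{lemma}\label{lem:quasi}
For $q,y\in\C^I$, we have $|B(q^0,y)|\lesssim\varepsilon\|y\|_\E$ and $|B(q,y^0)|\lesssim\varepsilon\|q\|_z$. Moreover,
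\[
B(q^0,y^0)=-b_z(1/z)\Big(z^N-\frac{\xi(z)+o(1)}{N\log N}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:mode} and \eqref{eq:window}, $\|q^1\|_1\lesssim1$ and $\|q^1\|_2^2\lesssim1/(N\log^3N)$. Splitting the integral at $|\vartheta|=N^{-2}$ gives
\begin{equation}\label{eq:tail}
\|q^1\|_\E^2\lesssim\log N\,\big(\|q^1\|_2^2+N^{-2}\|q^1\|_1^2\big)\lesssim\varepsilon^2.
\end{equation}
By \eqref{eq:growth}, $|q^0_j|\lesssim\br{j'}^{1/2}/N$ when $j'\le N/2$. Since $\|q^0\|_1\lesssim N/\log N$, it follows that
\begin{equation}\label{eq:far}
\sum_{j\in I}\br{j'}^{-3/2}|q_j^0|\lesssim\frac{\log N}N+N^{-3/2}\|q^0\|_1\lesssim\varepsilon.
\end{equation}
The mirror images of these bounds hold for $y^1$ and $y^0$. The two half-line equations give
\begin{align*}
B(q^0,y)&=y\cdot(M_I-M_{I_+})q^0-y\cdot Fq^1-y\cdot(M_{I_+}-M_\Z)q^1,\\
B(q,y^0)&=y^0\cdot(M_I-M_{I_-})q-y^1\cdot Fq-y^1\cdot(M_{I_-}-M_\Z)q.
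\end{align*}
Take $\|y\|_\E=\|q\|_z=1$. The first terms are $O(\varepsilon)$ by Proposition~\ref{prop:pencil}(iii), \eqref{eq:kappa}, \eqref{eq:sqrt} and \eqref{eq:far}. The second terms are $O(\varepsilon)$ by \eqref{eq:bounded} and \eqref{eq:tail}. The third terms are $O(N^{-3/2})$ by \eqref{eq:kappa}, \eqref{eq:sqrt} and the $\ell^1$ bounds on the tails. This last estimate also holds when the entries of $y$ and $q$ are merely bounded.

By Proposition~\ref{prop:pencil}(iv), we may replace $M_I$ by $M_{I_+}+M_{I_-}-M_\Z$ in $B(q^0,y^0)$, with error $O(N^{-2}\log^2N)$. Therefore
\begin{align*}
B(q^0,y^0)&=-y^0\cdot Fq^1-y^1\cdot Fq^0-y^0\cdot Fq^0+O(N^{-3/2})\\
&=-y^\sR\cdot Fq^\sL+O(\varepsilon^2),
\end{align*}
where we used $y^1\cdot Fq^1=O(\varepsilon^2)$. The pairing $y^\sR\cdot Fq^\sL$ is the $N$-th Fourier coefficient of
\[
\frac{b_zp_z^\sL p_z^\sR}{1-zt}=\frac{b_z(1/z)}{1-zt}+\frac{\eta b_zp_z^\sL p_z^\sR-b_z(1/z)}{1-zt}+\frac{\overline\Lambda}\Lambda\,u,\qquad u=\frac{(1-\eta)\,c_z\,(\Lambda p_z^\sL)(\Lambda p_z^\sR)}{1-zt}.
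\]
The first term contributes $b_z(1/z)z^N$. By Lemma~\ref{lem:regular}, the second is uniformly smooth and contributes $O(N^{-2})$, while $u$ is bounded in $\A_2$.

We evaluate $\sum_nu_n(\overline\Lambda/\Lambda)_{N-n}$ by Lemma~\ref{lem:Lambda}. The range $|n|\le\sqrt N$ gives $-u(1)/(2N\log N)+O(\varepsilon^2)$. The range $|N-n|<N/2$ gives $O(\varepsilon^2\log\log N)$, and the remaining terms give $O(\varepsilon^2)$. Finally, $u(1)=2b_z(1/z)\xi(z)$ by \eqref{eq:Xi}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
For large $N$, every $q\in\C^I$ that is $\|\cdot\|_z$-orthogonal to $q^0$ satisfies
\[
\sup\{|B(q,y)|:y\in\C^I,\ \|y\|_\E=1\}\gtrsim\|q\|_z.
\]
\end{lemma}
\begin{proof}
Otherwise, there is a sequence $N\to\infty$ along which $z\to\zeta\in e^{\ii\mathcal U}$, $\|q\|_z=1$ and the supremum tends to zero. Passing to a subsequence, $p=(1-zt)q$ has a weak limit $p^\infty$ in $\E_+$. For fixed $i$, we have $(M_Iq)_i\to0$ and $((M_I-M_{I_+})q)_i=O(\br{i'}^{-3/2})\to0$. By \eqref{eq:kappa}, \eqref{eq:sqrt} and dominated convergence, $\mathcal M^\sL(\zeta)p^\infty=0$. By \eqref{eq:tail}, $(1-zt)q^0\to p_\zeta^\sL$ in norm. So $p^\infty$ is both parallel and orthogonal to $p^\sL_\zeta$, and vanishes.

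In the same way, any weak limit of $(1-t/z)\sum_jq_{j'}t^j$ lies in $\ker\mathcal N^\sR(\zeta)=\{0\}$. Hence $q_j\to0$ and $q_{j'}\to0$ for each fixed $j$. Since $|(M_I-M_\Z)_{ij}|\lesssim\kappa_{ij}+\kappa_{i'j'}$, dominated convergence gives $\|P_I(M_I-M_\Z)q\|_1\to0$.

Choose a trigonometric polynomial $f$ with $\Re(t^{-1}c_\zeta\overline f)\ge1$, and let $y_i=\overline{(fp)_i}$ for $i\in I$. Outside $I$, the sequence $fp$ has a bounded number of non-zero entries, and they tend to zero. Thus $\|y\|_\E\lesssim1$ and
\[
\Re B(q,y)=\frac1{2\pi}\int_{-\pi}^\pi\Re(t^{-1}c_z\overline f)\,|\Lambda p|^2\,d\vartheta+o(1)\ge1-o(1).
\]
This is a contradiction.
\end{proof}

\subsection{Eigenvalues and eigenvectors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: eigenvalues.} Let $X_0\subset\C^I$ be the $\|\cdot\|_z$-orthogonal complement of $q^0$, and $Y_0$ the $\|\cdot\|_\E$-orthogonal complement of $y^0$. Both have dimension $N-1$. Since $\|y^0\|_\E\gtrsim1$ and $|B(q,y^0)|\lesssim\varepsilon\|q\|_z$, Lemma~\ref{lem:stable} remains true with $y$ restricted to $Y_0$. Hence there is a unique $r\in X_0$, continuous in $z$, with $B(q^0+r,y)=0$ for all $y\in Y_0$. By Lemma~\ref{lem:quasi}, $\|r\|_z\lesssim\varepsilon$ and
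\[
d(z):=B(q^0+r,y^0)=B(q^0,y^0)+O(\varepsilon^2)=-b_z(1/z)\Big(z^N-\frac{\xi(z)+o(1)}{N\log N}\Big).
\]
If $d(z)=0$, then $q=q^0+r\ne0$ solves $M_Iq=0$.

Now put $z=e^{\ii\alpha}$ with
\[
\alpha=\theta_k+\frac\ii N\big(\log(N\log N)-\log\Xi(\theta_k)\big)+\frac sN,\qquad s\in\C,\ |s|\le1.
\]
Then \eqref{eq:window} holds, and $d(z)$ equals $e^{\ii s}-1+o(1)$ times a continuous non-vanishing factor, uniformly in $k$ and $s$. The winding number on small circles shows that $d$ has a zero with $s=o(1)$. By Proposition~\ref{prop:pencil}(ii), this gives \eqref{eq:eigenvalues}, with eigenvector
\[
\mathbf a_k=W_Iq/h(1/z)=\lambda G_Iq/h(1/z).
\]
The $\alpha_k$ are distinct, because $\log\Xi$ is uniformly continuous on $\mathcal J$. The $\lambda_k$ are distinct, because $\alpha\mapsto\lambda^\alpha$ is injective in a complex neighbourhood of $\mathcal J$, by Proposition~\ref{prop:band}.

\emph{Step 2: the profile.} Let $\mathbf z=(z^j)_{j\in I}$, so that $\|\mathbf z\|_2^2\asymp N/\log N$. By \eqref{eq:mode},
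\[
\|q-\mathbf z\|_2\lesssim1+\frac\varepsilon{1-|z|}\lesssim\frac{\|\mathbf z\|_2}{\log^{3/2}N}.
\]
The function $(h(t)-h(1/z))(1-z^Nt^N)/(1-zt)$ is uniformly bounded on $\T$. With \eqref{eq:kappa}, this gives $\|W_I\mathbf z-h(1/z)\mathbf z\|_2\lesssim1$. As $W_I$ is uniformly bounded, \eqref{eq:profile} follows.

\emph{Step 3: a half-line Green's function.} We claim that, for each $m\ge0$, the equation $M^\sR\Gamma=\delta_m$ has a solution with
\begin{equation}\label{eq:green}
\|\Gamma\|_\infty\lesssim1,\qquad\Gamma_n=A_mz^{n-m}+O(\tau_{n-m})\quad(n>m),\qquad|A_m|\lesssim1,
\end{equation}
uniformly in $m$. The Wiener--Hopf formula
\[
\Gamma^0=\frac1{(1-zt)\Lambda c_+}\,P_+\Big(\frac{t^{m+1}}{\overline\Lambda c_-}\Big)
\]
solves $T(F)\Gamma^0=\delta_m$. By Lemma~\ref{lem:regular} with $s=0$, the first factor has coefficients $Az^n+O(\tau_n)$, with $|A|\lesssim1$. The second factor is a polynomial of degree $m+1$ with bounded $\ell^1$ norm. So $\Gamma^0$ has the form \eqref{eq:green}.

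By Proposition~\ref{prop:modes} and compactness, $\mathcal M^\sR(z)$ has a uniformly bounded right inverse. We solve $\mathcal M^\sR(z)p^1=-K\Gamma^0$ with $\|p^1\|_\E\lesssim1$, and set $\Gamma=\Gamma^0+p^1/(1-zt)$. Then $T(t^{-1}b_z)p^1=-K\Gamma$. Applying the two parts of Lemma~\ref{lem:regular} in turn proves \eqref{eq:green}.

\emph{Step 4: the pointwise bound.} Let $p=(1-zt)q$. Since $\|(1-zt)r\|_1\lesssim\sqrt N\varepsilon$ and $p_z^\sL$ is bounded in $\ell^1$, we have $\|p\|_1\lesssim1$, and so $\|q\|_\infty\lesssim1$. Fix $j\in I$ and take $m=j'$ in Step 3. As $M_Iq=0$,
\[
q_j=\sum_{i<0}\Gamma_{i'}(Fq)_i+\sum_{i<0}\Gamma_{i'}\big((M_{I_-}-M_\Z)q\big)_i+\sum_{i\in I}\Gamma_{i'}\big((M_{I_-}-M_I)q\big)_i,
\]
where $\Gamma_{i'}=A_mz^{j-i}+O(\tau_{j-i})$ for $i<j$.

In the first sum, $(Fq)_i=(b_zp)_{i+1}=O(1/|i|)$ by Lemma~\ref{lem:symbol}. Moreover,
\[
\sum_{i<0}z^{-i}(Fq)_i=z\sum_{n\ge0}p_n\Big(\frac{b_z}{1-zt}\Big)_{-n}=O(1),
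\]
because $\eta b_z$ is bounded in $\ell^1$ and $(1-\eta)b_z/(1-zt)$ is bounded in $L^1(\T)$. So the first sum is $O(|z|^j+\log\br j/\br j)$. The second sum is $O(\log N/N)$ by \eqref{eq:kappa}.

The third sum is at most a constant times $\sum_{i\in I}|\Gamma_{i'}|\br i^{-2}\log\br i$. The terms with $i\ge j/2$ give $O(\log\br j/\br j)$. By \eqref{eq:growth}, those with $i<j/2$ give $O(|z|^j+\tau_j)$. Altogether,
\[
|q_j|\lesssim|z|^j+\log\br j/\br j.
\]

Let $\varrho=(\log N/N)^{1/N}$. Since $\log x-\log\log x$ is concave for $x\ge6$, we have $\varrho^{-n}\lesssim\br n/\log\br n$ for $0\le n\le N$. Hence $|q_j|\lesssim\varrho^j$. The same inequality gives $\varrho^{-n}\lesssim\br n^{1/2}$ for $n\le N/2$, and therefore $\sum_{n=0}^N\rho_n\varrho^{-n}\lesssim1$. As $|(W_I)_{ij}|\lesssim\rho_{i-j}$, we conclude that $|\mathbf a_k^{(j)}|\lesssim\varrho^j$. This is \eqref{eq:pointwise}.
\end{proof}

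\subsection{Condensation and the limiting spectrum}
Counting the eigenvalues in Theorem~\ref{thm:main} shows that they exhaust almost all of the spectrum.

\begin{corollary}\label{cor:main}
As $N\to\infty$, the following statements hold.
\begin{enumerate}[(i)]
\item All but $o(N)$ eigenvalues of $\CN$ are simple and non-real, and their eigenvectors $\mathbf a$ satisfy, uniformly,
\[
\frac1{\|\mathbf a\|_2^2}\sum_{j<sN/\log N}|\mathbf a^{(j)}|^2\longrightarrow1-e^{-2s}\qquad\text{for every }s>0.
\]
\item For fixed $C_1,C_2>0$, at most $o(N)$ eigenvalues have an eigenvector satisfying $|\mathbf a^{(j)}|\le C_1e^{-C_2j}\|\mathbf a\|_\infty$ for all $j$.
\item For every bounded continuous $f:\C\to\C$, counting eigenvalues with multiplicity,
\[
\frac1N\sum_{\lambda\in\operatorname{sp}(\CN)}f(\lambda)\longrightarrow\frac1{2\pi}\int_0^{2\pi}f(\lambda^\alpha)\,d\alpha.
\]
\end{enumerate}
\end{corollary}
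\begin{proof}
Given $n\ge1$, let $\mathcal J\subset\mathcal U$ be a finite union of closed intervals of total length greater than $2\pi(1-1/n)$. For large $N$, Theorem~\ref{thm:main} gives at least $(1-1/n)N$ distinct eigenvalues. At most $N/n$ of them can be multiple. They are non-real by Proposition~\ref{prop:band}. The limit in (i) follows for them from \eqref{eq:profile} and $\Im\alpha_k\sim\log N/N$. Letting $n\to\infty$ slowly with $N$ proves (i), and (i) implies (ii). Item (iii) follows from \eqref{eq:eigenvalues} by Riemann sums.
\end{proof}

\section{Concluding remarks}

We have shown that the eigenvector condensation of \cite{source} holds in three dimensions with all interactions retained, and we have determined its scale. The mechanism differs from the one-dimensional one. There, an eigenvector combines two Bloch waves with the same decay rate. Here, a single Bloch wave decays until it matches the long-range coupling between the two edges, which has size $1/(N\log N)$. The generalised Brillouin zone is therefore replaced by the size-dependent curve \eqref{eq:eigenvalues}, which tends to the standard Brillouin zone.

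Our results leave out $o(N)$ eigenvalues, including those nearest the band edges. Mirror symmetry enters the proof only through Proposition~\ref{prop:band}, and we do not know whether it can be removed. Finally, we take $\delta\to0$ before $N\to\infty$. The behaviour of long chains at fixed contrast is a separate question.

\appendix
\section{Toeplitz theory and logarithmic symbols}\label{sec:toeplitz}

We use the theorems of Beurling and Smirnov on Hardy spaces \cite{duren}, as well as the following classical facts, for which see \cite[Theorem 1.17]{bs}, \cite[Section XI.8]{ggk} and \cite[Chapter 2]{duren}, respectively.

\begin{lemma}\label{lem:classical}
\begin{enumerate}[(i)]
\item If $c$ is continuous and has no zeros on $\T$, then $T(c)$ is Fredholm on $H^2$, and its index is minus the winding number of $c$. The same holds for $T(|\Lambda|^2c):\E_+\to\E_+^*$, which becomes $T(c)$ under $p\mapsto\Lambda p$.
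\item For a holomorphic family of Fredholm operators on a connected open subset of $\C$, the dimension of the kernel equals its minimum outside a discrete set.
\item A function that is holomorphic on one side of a circular arc, continuous up to the arc and not identically zero vanishes only on a null subset of the arc.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:algebra}
For $s>1$, $\A_s$ is a Banach algebra under an equivalent norm. If $c\in\A_s$ has no zeros and winding number $0$, then $c=c_-c_+$, where $c_+^{\pm1}\in\A_s$ have no negative modes and $c_-^{\pm1}\in\A_s$ have no positive modes. The factors are locally uniformly bounded as $c$ varies.
\end{lemma}
\begin{proof}
Splitting the convolution at $|n|/2$ gives $\|ab\|_{\A_s}\lesssim\|a\|_{\A_s}\|b\|_1+\|a\|_1\|b\|_{\A_s}$. Following Brandenburg \cite{brandenburg}, we apply this to $a^na^n$ and find that the spectral radius of $a$ is that in $\ell^1$, namely $\max_\T|a|$. So every character is a point evaluation. If $f$ is a trigonometric polynomial uniformly close to $\log c$, the holomorphic functional calculus gives $\log(ce^{-f})\in\A_s$, locally continuously in $c$. We take $c_\pm=\exp(P_\pm\log c)$.
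\end{proof}

\begin{lemma}\label{lem:Lambda}
We have $1/\Lambda\in\A_{3/2}$, and both $|\Lambda|^{-2}$ and $|\Lambda|^{-2}\Re\Lambda^2$ lie in $\A_2$. For $|n|\ge2$,
\[
\Big(\frac{\overline\Lambda}\Lambda\Big)_n=-\frac1{2n\log|n|}+O\Big(\frac1{|n|\log^2|n|}\Big).
\]
\end{lemma}
\begin{proof}
Let $a(\vartheta)$ be continuous and periodic, and smooth away from $0$. Suppose that $|a^{(k)}(\vartheta)|\lesssim|\vartheta|^{-k}\log^{-s}(6/|\vartheta|)$ on $[-\pi,\pi]$ for $k=1,2$, with $s>1$. In $2\pi\ii na_n=\int a'e^{-\ii n\vartheta}\,d\vartheta$, we replace the exponential by $1$ on $|\vartheta|<1/|n|$ and integrate by parts elsewhere. This gives
\[
2\pi\ii na_n=a(1/|n|)-a(-1/|n|)+O(\log^{-s}|n|).
\]
We have $\Lambda^2=\log(3/|\sin(\vartheta/2)|)+\frac\ii2(\pi\operatorname{sgn}\vartheta-\vartheta)$. So the hypothesis holds with $s=3/2$ for $1/\Lambda$, and with $s=2$ for the other three functions. The difference $a(1/|n|)-a(-1/|n|)$ is $O(\log^{-3/2}|n|)$ for $1/\Lambda$ and vanishes for the two even functions. For $\overline\Lambda/\Lambda=e^{-\ii\arg\Lambda^2}$, it equals $-\ii\pi/\log|n|+O(\log^{-2}|n|)$.
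\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Delta$ be a small disc centred on $\T$, and let $p\in H^2$. Suppose that $p$ equals a finite sum $\sum u_kv_k$ on $\T\cap\Delta$, where the $u_k$ are bounded and holomorphic in $\Delta$, and the $v_k\in L^2(\T)$ have no positive modes. The $v_k$ may take values in a Hilbert space, with $u_k$ in its dual. Then $p$ extends holomorphically to $\Delta$. On smaller concentric discs, $|p|\lesssim\|p\|_2+\sum\|v_k\|_2\sup_\Delta\|u_k\|$.
\end{lemma}
\begin{proof}
Each $v_k$ extends to $|t|>1$. The function equal to $p$ inside $\T$ and to $\sum u_kv_k$ outside has matching $L^2$ boundary values. It therefore solves the Cauchy--Riemann equation in $\Delta$ in the sense of distributions. Its $L^2(\Delta)$ norm obeys the stated bound, and the mean value property concludes the proof.
\end{proof}

\end{document}
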